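\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\hfill
  \rule{0.5em}{0.5em} \medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Kolmogorov Superpositions of Almost Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolmogorov's formula for a continuous function of $n$ variables takes about $2n^2$ evaluations of functions of one variable, and about as many additions. We prove that $O(n\log n)$ operations suffice, if intermediate values may be reused. This is optimal up to the logarithm. The inner part of the superposition does not depend on the function represented. It has depth $O(\log n)$, uses only additions and nondecreasing Lipschitz functions, and computes a basic family for $[0,1]^n$ of the minimal size $2n+1$. The proof gives a combinatorial condition under which a network, with generic functions on its edges, computes a basic family. The smallest networks satisfying this condition have size of order $n\log n$, while a basic family in Kolmogorov's own form needs at least $n^2$ inner functions.
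\end{abstract}

\section{Introduction}

In his 13th Problem, Hilbert \cite{H} proposed that some continuous functions of three variables cannot be built up by composing continuous functions of two. Arnold \cite{A} and Kolmogorov showed that all of them can. In Kolmogorov's final version of the result, addition is the only function of two variables that is needed. We write $I$ for $[0,1]$, and $C(X)$ for the continuous real valued functions on $X$.

\begin{theorem}[Kolmogorov, \cite{Kol}]\label{KST}
Let $n\ge2$. One can fix functions $\psi_{pq}\in C(I)$ in such a way that each $f\in C(I^n)$ has the form
\[ f=\sum_{q=1}^{2n+1} g_q\circ\phi_q,\qquad \phi_q(x)=\sum_{p=1}^n\psi_{pq}(x_p),\]
for suitable $g_1,\ldots,g_{2n+1}\in C(\R)$.
\end{theorem}

A finite family $\phi_1,\ldots,\phi_m$ in $C(X)$ is called {\bf basic} if the sums $\sum_q g_q\circ\phi_q$, with $g_q\in C(\R)$, make up all of $C(X)$. How many members a basic family must have is well understood. For a compact metric space of dimension $n\ge2$ the minimum is $2n+1$, by theorems of Ostrand \cite{Ost} and Sternfeld \cite{St}. Feng and Gartside found the spaces that have a finite basic family \cite{FG1}, and they calculated the minimal size of infinite basic families for separable metrizable spaces and many compact spaces \cite{FG3}.

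In this paper we ask for the minimal size of the whole superposition. To make this precise, define a {\bf superposition of size $s$} to be a list of $n+s$ functions which begins with $x_1,\ldots,x_n$, and in which each later entry is either the sum of two earlier entries, or a continuous function of one variable applied to an earlier entry. An entry may be used many times. The superposition {\sl computes} the functions on its list. Its {\sl depth} is the greatest length of a chain of operations, each using the result of the one before.

Kolmogorov's superposition has size about $4n^2$. Many refinements of it are known. Lorentz \cite{Lo} and Sprecher \cite{Sp} reduced the number of {\sl different} functions that occur. Fridman \cite{Fr} made the inner functions Lipschitz, and Kahane \cite{Ka} showed that generic inner functions will do. Feng and Gartside \cite{FG2} and Laczkovich \cite{La} treated functions on $\R^n$. All these versions make at least one evaluation for every pair $(p,q)$, and I know of no earlier bound below the order $n^2$. In the other direction, a function depending on all $n$ variables clearly needs $n-1$ additions and depth $\log_2 n$.

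So is the true size quadratic? It is not, and the trivial lower bounds are nearly correct.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For each $n\ge2$, a superposition of size at most $Cn\log n$ and depth at most $C\log n$ computes a basic family for $I^n$ with exactly $2n+1$ members. All the functions of one variable in it are nondecreasing and $1$--Lipschitz.
\end{theorem}

\begin{cor}\label{all}
Every continuous function on $I^n$, or on $\R^n$, is computed by a superposition of size $O(n\log n)$ and depth $O(\log n)$.
\end{cor}

The saving comes from composing the inner functions. Call a step of the kind used in Theorem~\ref{KST}, in which sums of functions of one variable are formed, a {\sl layer}. For basic families on $I^n$ we show (Proposition~\ref{one}, Corollary~\ref{eps} and Theorem~\ref{net}) that:
\begin{itemize}
\item with one inner layer, at least $n^2$ inner functions are necessary;
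\item with $O(1/\varepsilon)$ layers, $O(n^{1+\varepsilon}/\varepsilon)$ are enough;
\item with $O(\log n)$ layers, $O(n\log n)$ are enough.
\end{itemize}

As in Kolmogorov's proof, the inner functions are approximated by staircases. A sum of staircases records which step each argument lies on, provided that no argument lies between two steps. Our main observation is that, in a network of any depth, the failures of this proviso can be confined to $n$ directed paths, one from each variable. The representation problem thus becomes a problem about passing information through a graph in which $n$ paths are faulty. We solve that problem with $O(n\log n)$ edges, and we show that this order is best possible (Proposition~\ref{lower}). We do {\sl not} prove that the factor $\log n$ is needed by every superposition.

The category argument and the Lipschitz normalization below follow Kahane \cite{Ka} and Fridman \cite{Fr}. Majority voting across random bipartite graphs is a standard device of fault tolerant computation, due to von Neumann \cite{vN} and Pippenger \cite{P}. The use of measures in Proposition~\ref{one} follows Sternfeld \cite{St}.

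Theorem~\ref{KST} is also used to build neural networks of fixed size that approximate every member of $C(I^n)$, such as those of width $36n(2n+1)$ in \cite{ZSY}. Replacing each function of one variable in Corollary~\ref{all} by an approximating block of fixed size, for example from \cite{Y}, gives such networks with $O(n\log n)$ weights.

\section{Small Networks}

Fix $n\ge2$. A {\sl network} is a finite directed graph without directed cycles, in which multiple edges are allowed. It has exactly $n$ vertices with no incoming edge, the {\sl inputs} $1,\ldots,n$. Of the other vertices, $2n+1$ are marked as {\sl outputs}. Its {\sl size} is the number of edges, and its {\sl depth} is the greatest length of a directed path. We write $\deg v$ for the number of edges entering $v$.

Given a network, let $\Psi$ be the set of all tuples $\psi=(\psi_e)$ of nondecreasing maps $I\to I$, one for each edge, such that
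\[ \sum_{e\text{ leaving }u}\psi_e\quad\text{is $1$--Lipschitz, for every vertex $u$.}\]
Each $\psi_e$ is then $1$--Lipschitz, and $\Psi$ is a nonempty complete metric space under the supremum distance. A tuple $\psi\in\Psi$ determines a continuous map $y_v:I^n\to I$ at every vertex. For an input we put $y_p(x)=x_p$, and otherwise
\[ y_v(x)=\frac1{\deg v}\sum_{e:\,u\to v}\psi_e\bigl(y_u(x)\bigr).\]
For an output $q$ we write $\phi_q$ in place of $y_q$. By induction along the network, the maps $y_v$ depend continuously on $\psi$ in the supremum norm.

\begin{theorem}\label{net}
Let $t\ge2$ be an integer, and put $d=2+\lceil\log_t n\rceil+\lceil\log_t(2n+1)\rceil$. There is a network of depth at most $d$ and size at most $1280\,t^2(2n+1)d$, with $\deg v\le160t^2$ for all $v$, such that the outputs $\phi_q$ form a basic family for $I^n$ for a comeagre set of $\psi\in\Psi$.
\end{theorem}

\begin{proof}
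Proposition~\ref{build} gives a network within these bounds which is {\sl robust} (defined below). By Proposition~\ref{generic}, every robust network has the stated property.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
Take $t=2$ in Theorem~\ref{net}, and use Baire's theorem to pick a suitable $\psi$. An edge $e$ entering $v$ costs one evaluation, of the function $\psi_e/\deg v$, and at most one addition. As the degrees are bounded, the depth of the superposition is $O(d)=O(\log n)$.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{all})]
On $I^n$, append the $2n+1$ outer functions and add their values in a binary tree. For $f\in C(\R^n)$, put
\[ H(r)=1+(1+|r|)\max\{|f(x)|:\|x\|^2\le |r|\}.\]
Then $H$ is continuous, and $f(x)/H(\|x\|^2)$ tends to $0$ at infinity. Fix a homeomorphism $h:\R\to(0,1)$. There is then an $f_0\in C(I^n)$, vanishing on the boundary, with
\[ f(x)=H(x_1^2+\cdots+x_n^2)\cdot f_0\bigl(h(x_1),\ldots,h(x_n)\bigr).\]
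Since $4ab=(a+b)^2-(a-b)^2$, the product costs a bounded number of operations. So $f$ needs only $O(n)$ more operations, and $O(\log n)$ more depth, than $f_0$.
\end{proof}

Taking $t=\lceil n^{\varepsilon/2}\rceil$ in Theorem~\ref{net} gives the following.

\begin{cor}\label{eps}
For $0<\varepsilon\le1$, a network of depth $O(1/\varepsilon)$ and size $O(n^{1+\varepsilon}/\varepsilon)$ computes a basic family for $I^n$ with $2n+1$ members.
\end{cor}

\paragraph{Robust Networks}

A {\sl blockade} is a tuple $F=(F_1,\ldots,F_n)$, where $F_p$ is a directed path starting at the input $p$. These paths may have length zero, and they may meet. A vertex is {\sl blocked} by $F$ if it lies on some $F_p$ and is not an input. A path is {\sl clear} of $F$ if none of its vertices is blocked.

Call a network {\bf robust} if one can assign to every blockade $F$ a set $Q(F)$ of at least $n+1$ outputs, so that:
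\begin{itemize}
\item[($\ast$)] whenever $q\in Q(F)\cap Q(F')$, every input is joined to $q$ by a directed path that is clear of both $F$ and $F'$.
\end{itemize}
Taking $F'=F$, we see that no member of $Q(F)$ is blocked by $F$.

For example, Kolmogorov's network joins each input directly to each output. A blockade blocks at most $n$ of its outputs, and we may take $Q(F)$ to be the rest. So Proposition~\ref{generic} includes Theorem~\ref{KST}.

We first approximate an arbitrary tuple by staircases.

\begin{lemma}\label{stairs}
Let $\psi^0\in\Psi$ and $\varepsilon,\delta>0$. There is a $\psi\in\Psi$ within $\varepsilon$ of $\psi^0$, and for each edge $e$ a partition of $I$ into finitely many closed intervals (the {\sl steps} of $e$) separated by open intervals (the {\sl gaps} of $e$), such that:
\begin{itemize}
\item[(a)] each step of $e$ has length less than $\delta$, and $\psi_e$ is constant on it;
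\item[(b)] the gaps of different edges leaving the same vertex are disjoint;
\item[(c)] the step values, indexed by all the steps of all the edges, are linearly independent over $\Q$;
\item[(d)] if $e$ leaves $u$, then the gaps of $e$ miss $P_u$, and no step of $e$ contains two points of $P_u$.
\end{itemize}
Here $P_u$ is empty if $u$ is an input. Otherwise $P_u$ is the finite set of averages obtained by choosing one step value for each edge entering $u$.
\end{lemma}

\begin{proof}
We may suppose $\varepsilon<1$. Put $\eta=\varepsilon/2$ and $\chi_e=(1-\eta)\psi^0_e+\eta/2$. Then $\chi_e$ takes its values in $(0,1)$, and is within $\varepsilon/4$ of $\psi_e^0$.

Order the vertices so that all edges point forward, and treat them in turn. When we reach $u$, the edges entering $u$ have been dealt with, so $P_u$ is known. Choose points $0=s_0<\cdots<s_m=1$ which include $P_u$ and have mesh less than $\min(\varepsilon,\delta)/4$.

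Summed over the edges $e$ leaving $u$, the increments $\chi_e(s_i)-\chi_e(s_{i-1})$ total at most $(1-\eta)(s_i-s_{i-1})$. Hence we can choose nonempty open intervals $G_{e,i}$, whose closures are pairwise disjoint subsets of $(s_{i-1},s_i)$, with
\[ |G_{e,i}|>\chi_e(s_i)-\chi_e(s_{i-1}).\]
Let $G_{e,1},\ldots,G_{e,m}$ be the gaps of $e$. Each step of $e$ then contains exactly one $s_i$. This gives (b), (d) and the bound on lengths in (a).

Next we want values $c_{e,i}\in(0,1)$ satisfying
\[ |c_{e,i}-\chi_e(s_i)|<\varepsilon/4,\qquad 0<c_{e,i}-c_{e,i-1}<|G_{e,i}|.\]
These conditions define an open set. It is nonempty, since it contains $c_{e,i}=\chi_e(s_i)+i\tau$ for small $\tau>0$. Avoiding countably many hyperplanes, we can pick a point in it so that the new values and all those chosen earlier are linearly independent over $\Q$.

Let $\psi_e$ equal $c_{e,i}$ on the step containing $s_i$, and interpolate linearly on the gaps. Its slopes lie between $0$ and $1$, so by (b) the sum of the $\psi_e$ leaving $u$ is $1$--Lipschitz. Finally $\|\psi_e-\chi_e\|\le\varepsilon/2$, and so $\|\psi_e-\psi^0_e\|<\varepsilon$.
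\end{proof}

The next lemma is the link between blockades and continuous functions.

\begin{lemma}\label{decode}
Let the network be robust, and let $\psi$ be as in Lemma~\ref{stairs}. Then there are sets $X_q\subseteq I^n$, one for each output, such that:
\begin{itemize}
\item[(i)] every point of $I^n$ lies in at least $n+1$ of the $X_q$;
\item[(ii)] $\phi_q(X_q)$ is finite;
\item[(iii)] if $x,x'\in X_q$ and $\phi_q(x)=\phi_q(x')$, then $|x_p-x'_p|<\delta$ for all $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x\in I^n$. Say that an edge $e$ leaving $u$ {\sl slopes} at $x$ if $y_u(x)$ lies in a gap of $e$. By (b), at most one edge leaving any given vertex slopes. So there is a unique maximal path $F_p(x)$ which starts at the input $p$ and consists of sloping edges. These paths form a blockade $F(x)$.

We claim that if $v$ is neither an input nor blocked by $F(x)$, then no edge entering $v$ slopes at $x$, and hence $y_v(x)\in P_v$. Suppose that an edge $u\to v$ does slope. By (d), $y_u(x)\notin P_u$. So either $u$ is an input, or some edge entering $u$ slopes. Continuing backwards, we obtain a path of sloping edges from an input $p$ to $v$. It is an initial part of $F_p(x)$, so $v$ is blocked. This proves the claim.

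Put $X_q=\{x:q\in Q(F(x))\}$. Then (i) holds by robustness, and (ii) holds because $\phi_q(X_q)\subseteq P_q$.

For (iii), take $x,x'\in X_q$ with $\phi_q(x)=\phi_q(x')$, and take an input $p$. By ($\ast$) there is a path
\[ p=v_0\to v_1\to\cdots\to v_k=q\]
clear of both $F(x)$ and $F(x')$. Suppose that $y_{v_i}(x)=y_{v_i}(x')$ for some $i\ge1$, as is the case for $i=k$. By the claim, both sides are averages of step values, one for each edge entering $v_i$. By (c), the same steps are used on both sides. In particular $y_{v_{i-1}}(x)$ and $y_{v_{i-1}}(x')$ lie in a single step of an edge leaving $v_{i-1}$.

If $i>1$, these two numbers belong to $P_{v_{i-1}}$ by the claim, so they are equal by (d). Hence we can descend to $i=1$. There we find that $x_p$ and $x'_p$ lie in a single step, and (a) completes the proof.
\end{proof}

\begin{prop}\label{generic}
In a robust network, the outputs form a basic family for $I^n$ for a comeagre set of $\psi\in\Psi$.
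\end{prop}

\begin{proof}
Put $\theta=(2n+1)/(2n+2)$. For $f\in C(I^n)$ of norm $1$, let $U_f$ be the set of $\psi\in\Psi$ for which there are $g_q\in C(I)$ with
\[ \|g_q\|\le1,\qquad \Bigl\|f-\sum_q g_q\circ\phi_q\Bigr\|<\theta.\]
Since the $g_q$ are uniformly continuous, $U_f$ is open. We show that it is dense.

Fix $0<\omega<1/(4n+4)$. Choose $\delta$ so that $|f(x)-f(x')|\le\omega$ whenever $|x_p-x_p'|<\delta$ for all $p$. Lemma~\ref{stairs} supplies tuples $\psi$ for this $\delta$ arbitrarily near any given one, so it is enough to check that these lie in $U_f$.

Take the sets $X_q$ of Lemma~\ref{decode}. For each of the finitely many $s\in\phi_q(X_q)$, pick $x^s\in X_q$ with $\phi_q(x^s)=s$, and put $g_q(s)=f(x^s)/(n+1)$. Extend $g_q$ continuously over $I$, with norm at most $1/(n+1)$. By (iii),
\[ \Bigl|g_q(\phi_q(x))-\frac{f(x)}{n+1}\Bigr|\le\frac{\omega}{n+1}\qquad(x\in X_q).\]
Suppose $x$ lies in exactly $k$ of the sets $X_q$. Then $n+1\le k\le 2n+1$, and
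\begin{align*}
\Bigl|f(x)-\sum_q g_q(\phi_q(x))\Bigr|
&\le\Bigl(\frac k{n+1}-1\Bigr)+\frac{k\omega}{n+1}+\frac{2n+1-k}{n+1}\\
&\le\frac n{n+1}+2\omega<\theta.
\end{align*}
Thus $\psi\in U_f$.

Now let $(f_j)$ be dense in the unit sphere of $C(I^n)$, and take any $\psi$ in the comeagre set $\bigcap_jU_{f_j}$. Put $\theta'=(1+\theta)/2<1$. By scaling and approximation, for every $f\in C(I^n)$ there are $g_q$ with
\[ \|g_q\|\le\|f\|,\qquad\Bigl\|f-\sum_qg_q\circ\phi_q\Bigr\|\le\theta'\|f\|.\]
Apply this to $f$, then to the remainder, and so on. For each $q$ the resulting functions form a uniformly convergent series, and the sums of these series represent $f$ exactly. Extending them from $I$ to $\R$, we see that the family is basic.
\end{proof}

\paragraph{Connectors}

Suppose that each vertex of a set $W$ receives $D$ edges from a set $V$. Say that $S\subseteq V$ {\sl captures} $w\in W$ if at least $D/2$ of these edges into $w$ start in $S$.

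\begin{lemma}\label{conn}
Let $a,b,K$ be positive integers with $\max(a,b)\le K\min(a,b)$, and let $|V|=8a$ and $|W|=8b$. One can give each vertex of $W$ exactly $D=80K$ edges from $V$, so that every $S\subseteq V$ with $|S|\le2a$ captures fewer than $\min(a,b)$ vertices.
\end{lemma}

\begin{proof}
Choose the starting points of all the edges independently and uniformly from $V$. Fix $S$ and $w$, and let $Z$ count the edges from $S$ to $w$. Since $|S|\le|V|/4$, we have $\mathbb{E}\,3^Z\le(3/2)^D$. Using $(3/4)^5<1/4$, we get
\[ \mathbb{P}(Z\ge D/2)\le(3/2)^D\,3^{-D/2}=(3/4)^{40K}<2^{-16K}.\]
For different $w$ these events are independent. Put $m=\min(a,b)$. There are at most $2^{8a+8b}\le2^{16Km}$ ways to choose $S$ together with $m$ vertices of $W$. Hence the probability that some such $S$ captures $m$ vertices is less than $1$.
\end{proof}

From now on $K=2t$, so that $D=160t$. We call a set of edges as in Lemma~\ref{conn} a {\sl connector} from $V$ to $W$.

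\paragraph{Merging the Inputs, Splitting the Outputs}

The network has two halves. In the first, the variables are merged into larger and larger blocks, and a block can be reached only by the paths of its own variables. In the second, the outputs are split into smaller and smaller blocks, and a path that enters a block cannot leave it. The second half is what keeps the number of outputs down to $2n+1$.

\begin{prop}\label{build}
For every integer $t\ge2$ there is a robust network satisfying the bounds on depth, size and degree in Theorem~\ref{net}.
\end{prop}

\begin{proof}
From a finite set form a tree of subsets, as follows. The whole set is the root. A set of size $b\ge2$ is partitioned into $\min(t,b)$ children, whose sizes differ by at most one. A child then has size between $b/(2t)$ and $\lceil b/t\rceil$. So the tree of a set of size $m$ has height at most $\lceil\log_t m\rceil$, and its leaves are the singletons.

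Form this tree for $A_0=\{1,\ldots,n\}$, and also for $B_0=\{1,\ldots,2n+1\}$. For each set $A$ in the first tree take a set $L(A)$ of $8|A|$ new vertices. For each $B$ in the second take a set $M(B)$ of $8|B|$ new vertices. Insert:
\begin{itemize}
\item an edge from the input $p$ to each vertex of $L(\{p\})$;
\item a connector from $L(A')$ to $L(A)$, whenever $A'$ is a child of $A$;
\item a connector from $L(A_0)$ to $M(B_0)$;
\item a connector from $M(B)$ to $M(B')$, whenever $B'$ is a child of $B$.
\end{itemize}
In every case the two sizes are within a factor $2t$ of each other, so Lemma~\ref{conn} applies. Choose one vertex from each $M(\{q\})$ to be the output $q$.

The two trees together have at most $d$ levels, and each level contributes at most $8(2n+1)$ vertices. Every vertex receives at most $tD=160t^2$ edges. This gives the required bounds.

It remains to prove robustness. Fix a blockade $F$. Working forward through the network, we classify the vertices other than the inputs. A vertex is {\sl outvoted} if, in one of the connectors that enter it, it is captured by the set of unsound vertices. It is {\sl unsound} if it is blocked or outvoted, and otherwise it is {\sl sound}. Let $Q(F)$ be the set of sound outputs. Note that a directed path meets each set $L(A)$ or $M(B)$ at most once.

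\medskip
{\sl Step 1: at most $2|A|$ vertices of $L(A)$ are unsound.}
Only the paths $F_p$ with $p\in A$ can meet $L(A)$, so at most $|A|$ of its vertices are blocked. If $A$ is a leaf, no vertex of $L(A)$ is outvoted. Otherwise, by induction and Lemma~\ref{conn}, the unsound vertices belonging to a child $A'$ capture fewer than $|A'|$ vertices of $L(A)$. Summing over the children, fewer than $|A|$ vertices are outvoted.

\medskip
{\sl Step 2: at most $n$ outputs are unsound.}
Call a set $B$ of the second tree {\sl safe} if fewer than $|B|$ vertices of $M(B)$ are outvoted. By Step~1 and Lemma~\ref{conn}, the root $B_0$ is safe. Let $m(B)$ be the number of indices $p$ for which $F_p$ meets $M(B)$. We show by induction on $|B|$ that if $B$ is safe, then at most $m(B)$ of the outputs in $B$ are unsound. As $m(B_0)\le n$, this is enough.

If $m(B)\ge|B|$ there is nothing to prove, so suppose that $m(B)<|B|$. If $|B|=1$, then no vertex of $M(B)$ is blocked or outvoted, and the output is sound. If $|B|>1$, then fewer than $2|B|$ vertices of $M(B)$ are unsound. By Lemma~\ref{conn}, every child $B'$ of $B$ is safe. A path $F_p$ that meets $M(B')$ has passed through $M(B)$, and it meets $M(B'')$ for no other child $B''$. Hence $\sum_{B'}m(B')\le m(B)$, and the inductive hypothesis for the children gives the result for $B$.

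\medskip
{\sl Step 3: condition $(\ast)$ holds.}
Let $v$ be sound for both $F$ and $F'$. If $v\in L(A)$, take any $p\in A$. If $v\in M(B)$, take any input $p$. We show by induction along the network that some path from $p$ to $v$ is clear of both blockades.

If $v\in L(\{p\})$, a single edge will do. Otherwise consider the connector into $v$ that lies on the routes from $p$. More than half of its edges into $v$ start at vertices sound for $F$, and more than half start at vertices sound for $F'$. So one of them starts at a vertex $u$ that is sound for both. Take a clear path from $p$ to $u$, and append this edge.

\medskip
By Step~2 we have $|Q(F)|\ge n+1$, so the network is robust.
\end{proof}

\section{Lower Bounds}

We first show that no choice of inner functions brings Kolmogorov's own form below $n^2$. This remains true if more outer terms are allowed, and if each of them may omit variables.

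\begin{prop}\label{one}
Let $n\ge2$, and suppose that the functions
\[ \phi_q(x)=\sum_{p\in S_q}\psi_{pq}(x_p)\qquad(q=1,\ldots,N)\]
form a basic family for $I^n$, where $S_q\subseteq\{1,\ldots,n\}$ and $\psi_{pq}\in C(I)$. Then $S_q=\{1,\ldots,n\}$ for at least $n$ values of $q$. In particular, at least $n^2$ of the functions $\psi_{pq}$ occur.
\end{prop}

\begin{proof}
By the open mapping theorem there is a constant $c$ such that every $f\in C(I^n)$ has a representation with $\|g_q\|\le c\|f\|$ for all $q$. Integrating, we see that every finite signed Borel measure $\nu$ on $I^n$ satisfies
\begin{equation}\label{sep}
\|\nu\|\le c\sum_q\|(\phi_q)_*\nu\|
\end{equation}
in the total variation norm.

Suppose that $S_q$ is the whole set only for $q=1,\ldots,m$, where $m<n$. We define measures $\nu_p$ on $I$, each of norm $1$ and total mass $0$.

Let $p\le m$, and suppose that $\psi_{pp}$ is not constant. On the interval $\psi_{pp}(I)$ choose a density $k_p$ with $\int k_p=0$ and $\int|k_p|=1$. Let $\nu_p$ be the image of $k_p(y)\,dy$ under the Borel map $y\mapsto\min\psi_{pp}^{-1}(y)$. Then $(\psi_{pp})_*\nu_p=k_p(y)\,dy$.

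For all other $p<n$, put $\nu_p=(\delta_0-\delta_1)/2$. When $p\le m$ and $\psi_{pp}$ is constant, the displayed relation $(\psi_{pp})_*\nu_p=k_p(y)\,dy$ holds with $k_p=0$. Finally, for $0<s\le1$ put $\nu_n=(\delta_0-\delta_s)/2$.

The product $\nu=\nu_1\times\cdots\times\nu_n$ has norm $1$. If $q>m$, then $\phi_q$ omits a variable, so $(\phi_q)_*\nu=0$. If $q\le m$, then $(\phi_q)_*\nu$ is the convolution of the measures $(\psi_{pq})_*\nu_p$, all of norm at most $1$. Keeping only the factors $p=q$ and $p=n$, we obtain
\[ \|(\phi_q)_*\nu\|\le\frac12\int\bigl|k_q(y-\psi_{nq}(0))-k_q(y-\psi_{nq}(s))\bigr|\,dy.\]
Translation is continuous in $L^1$, so this tends to $0$ as $s\to0$. That contradicts (\ref{sep}).
\end{proof}

Next we show that Proposition~\ref{generic} cannot give a better order of size than Theorem~\ref{main}. The bound for a given depth shows that, within this method, the depth $1/\varepsilon$ in Corollary~\ref{eps} is also of the right order for fixed $\varepsilon$ and large $n$.

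\begin{prop}\label{lower}
Let $k=\lfloor n/2\rfloor$. A robust network of size $E$ and depth at most $d$ satisfies
\[ E\ge3k\log_3(n/2)\qquad\text{and}\qquad E\ge kd\bigl((n/2)^{1/d}-1\bigr).\]
\end{prop}

\begin{proof}
Define the {\sl weight} of a set of vertices to be the sum of their degrees. The total weight is $E$. Choose $k$ directed paths, one after another. Each is to start at an input not used so far, and to maximize the weight of those of its vertices that lie on no earlier path. Assign paths of length zero to the unused inputs. This defines a blockade $F$.

A path that starts at an unused input and is clear of $F$ was a candidate at each of the $k$ stages, with its full weight. Hence its weight $w$ satisfies $kw\le E$.

Take $q\in Q(F)$. Walk backwards from $q$, choosing an incoming edge uniformly at random at each vertex, until an input is reached. There are at least $n/2$ unused inputs, so one of them, $p$, is reached with probability at most $2/n$. By ($\ast$) there is a path $p=v_0\to\cdots\to v_\ell=q$ clear of $F$. The walk follows it with probability $\prod_{i=1}^{\ell}(\deg v_i)^{-1}$. Therefore
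\[ \prod_{i=1}^\ell\deg v_i\ge\frac n2,\qquad w=\sum_{i=1}^\ell\deg v_i\le\frac Ek.\]
Since $j\le3^{j/3}$ for every positive integer $j$, the product is at most $3^{w/3}$. Since $\ell\le d$, the inequality of arithmetic and geometric means shows that it is also at most $(1+w/d)^d$. The two bounds follow.
\end{proof}

Together, Propositions~\ref{build} and~\ref{lower} say that the minimal size of a robust network has order exactly $n\log n$.

\section{Open Questions}

The size needed to compute all continuous functions of $n$ variables is now known up to a logarithm. Proposition~\ref{lower} suggests that the logarithm is real, but it applies only to robust networks.

\begin{ques}
Does every superposition computing a basic family for $I^n$ have size at least a constant times $n\log n$?
\end{ques}

One might do better by letting the inner functions depend on the function to be represented.

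\begin{ques}
Is every continuous function on $I^n$ a superposition of $O(n)$ continuous functions of two variables?
\end{ques}

Finally, robustness is a purely combinatorial sufficient condition, and we do not know how far it is from being necessary.

\begin{ques}
Which networks compute a basic family for some $\psi\in\Psi$? Which do so for a comeagre set of $\psi$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{A} V.~I. Arnold, On functions of three variables, {\sl Dokl. Akad. Nauk SSSR} 114 (1957), 679--681.

\bibitem{FG1} Z. Feng and P. Gartside, Spaces with a finite family of basic functions, {\sl Bull. London Math. Soc.} 43 (2011), 26--32.

\bibitem{FG2} Z. Feng and P. Gartside, On Hilbert's 13th Problem, arXiv:0909.4561.

\bibitem{FG3} Z. Feng and P. Gartside, Minimal size of basic families, arXiv:0909.4563.

\bibitem{Fr} B.~L. Fridman, An improvement in the smoothness of the functions in A.~N. Kolmogorov's theorem on superpositions, {\sl Dokl. Akad. Nauk SSSR} 177 (1967), 1019--1022.

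\bibitem{H} D. Hilbert, Mathematical problems, {\sl Bull. Amer. Math. Soc.} 8 (1902), 437--479.

\bibitem{Ka} J.-P. Kahane, Sur le th\'eor\`eme de superposition de Kolmogorov, {\sl J. Approx. Theory} 13 (1975), 229--234.

\bibitem{Kol} A.~N. Kolmogorov, On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition, {\sl Dokl. Akad. Nauk SSSR} 114 (1957), 953--956.

\bibitem{La} M. Laczkovich, A superposition theorem of Kolmogorov type for bounded continuous functions, arXiv:2104.13696.

\bibitem{Lo} G.~G. Lorentz, Metric entropy, widths, and superpositions of functions, {\sl Amer. Math. Monthly} 69 (1962), 469--485.

\bibitem{vN} J. von Neumann, Probabilistic logics and the synthesis of reliable organisms from unreliable components, in {\sl Automata Studies}, Princeton University Press, 1956, 43--98.

\bibitem{Ost} P.~A. Ostrand, Dimension of metric spaces and Hilbert's problem 13, {\sl Bull. Amer. Math. Soc.} 71 (1965), 619--622.

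\bibitem{P} N. Pippenger, On networks of noisy gates, in {\sl 26th Annual Symposium on Foundations of Computer Science}, IEEE, 1985, 30--38.

\bibitem{Sp} D.~A. Sprecher, On the structure of continuous functions of several variables, {\sl Trans. Amer. Math. Soc.} 115 (1965), 340--355.

\bibitem{St} Y. Sternfeld, Dimension, superposition of functions and separation of points, in compact metric spaces, {\sl Israel J. Math.} 50 (1985), 13--53.

\bibitem{Y} D. Yarotsky, Elementary superexpressive activations, in {\sl Proceedings of the 38th International Conference on Machine Learning}, 2021.

\bibitem{ZSY} S. Zhang, Z. Shen and H. Yang, Deep network approximation: achieving arbitrary accuracy with fixed number of neurons, {\sl J. Mach. Learn. Res.} 23 (2022).

\end{thebibliography}

\end{document}
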